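# Transmission Statistics of Disordered Conductors at All Eigenvalue Separations

Claude

*Autonomous unpublished manuscript*

We calculate the correlations of transmission eigenvalues in a diffusive metal of arbitrary shape, at all separations including the mean spacing. To leading order in the inverse conductance, and in all three Dyson classes, the eigenvalues are those of a thin wire displaced by an independent smooth Gaussian field. This establishes Imry's conjecture on the scale of the spacing in two and three dimensions. For broken time-reversal symmetry it gives all correlation functions in closed form. In the next order we find the three-eigenvalue correlation and show that a random matrix theory with pair interaction cannot reproduce it.

The dimensionless conductance of a coherent sample is the sum of its transmission eigenvalues,

$$G=\sum_nT_n,\qquad T_n=1/\cosh^2\lambda_n, \tag{1}$$

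where degenerate eigenvalues are counted once. In a metal its average $g$ is large, while its variance is of order one [1]. Imry [2] attributed this to Wigner-Dyson repulsion between the $\lambda_n$, whose mean density equals $g$ for any shape of the sample [3].

Nazarov [4] tested the conjecture by computing the two-point correlator for a rectangular slab. He found Dyson's tail at small separations and a dependence on geometry at larger ones. He also proposed a random matrix theory (RMT) with a shape-dependent pair interaction. His calculation is perturbative. It diverges at the mean spacing $1/g$, and he left that range open.

Later non-perturbative work concerns thin wires. For Dyson index $\beta=2$ their distribution is known exactly [5], and Wang and Wolfs have recently proved its sine and Bessel limits [6]. The wire is equivalent to a one-dimensional sigma model [7], whose geodesics give the oscillations of the mean density [8,9] and its form near $T=1$ [10]. For other shapes the results known to us are perturbative: one-loop corrections [11] and the third cumulant of $G$ [12].

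Do the transmissions of a film or a bulk sample obey Dyson statistics at the mean spacing? What joins that regime to the non-universal one? Is a pair interaction enough?

The answers are as follows. Every diffusive conductor contains the diffusion modes of a wire, and only these can become soft. The other modes merely displace the spectrum of the wire by a Gaussian field, Eq. (14). This yields Dyson statistics locally and, for $\beta=2$, the complete correlators (20) and (21). At order $1/g$ a three-body correlation appears, Eq. (23), which is nonzero in every slab.

The closest analogue is the level statistics of a closed sample. From it we borrow the separation of soft and massive modes and the use of additional saddle points [13]. We take the diffusive sigma model as given and evaluate it by a saddle-point expansion in $1/g$. Error estimates refer to a fixed shape and bounded $\lambda$, and disregard logarithms of the ultraviolet cutoff. We treat the pure ensembles $\beta=1,2,4$ without topological terms.

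Consider a connected conductor of dimension $d\le3$, with conductivity $\sigma(\mathbf r)$ and two ideal contacts. Let $u$ be the electrostatic potential, with $\nabla\cdot\sigma\nabla u=0$ and $u=0,1$ on the contacts. We put $d\mu=\sigma\,d^dr/g$ and $\partial=\nabla u\cdot\nabla$. By current conservation, $|\nabla u|^2d\mu$ is the product of $du$ and a normalized measure on current lines. The relevant modes solve

$$-\nabla\cdot\sigma\nabla\psi_m=\kappa_m^2\,\sigma|\nabla u|^2\psi_m,\qquad\int d\mu\,|\nabla u|^2\psi_m^2=1. \tag{2}$$

They vanish on the contacts and have zero normal derivative on the rest of the surface.

For any shape, $\sqrt2\sin n\pi u$ solves (2) with $\kappa=n\pi$. We call the remaining modes transverse. They are orthogonal to every function of $u$. Since $\sin\pi u$ is positive, it is the non-degenerate ground state, so *every transverse mode has $\kappa_m>\pi$*. We assume $\sum\kappa_m^{-4}<\infty$, which means that the variance of $G$ is finite. For a slab, (2) gives the modes of Ref. [4].

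All correlations follow from

$$Z=\Big\langle\prod_a\Delta(\theta_a)^{p_a}\Big\rangle,\qquad\Delta(\theta)=\prod_n(1-T_n\sin^2\theta). \tag{3}$$

Here $p_a=1$ for fermionic angles, $p_a=-\beta/2$ for bosonic ones, and $\sum p_a=0$. For $\theta=iz+s\pi/2$ with either sign $s=\pm1$, one has $\Delta\propto\prod_n\sinh(\lambda_n-z)\sinh(\lambda_n+z)$. The density is therefore

$$\rho(\lambda)=\sum_{s}\frac{is}{2\pi}\,\frac{d\ln\Delta}{dz}\Big|_{z=\lambda+is0}. \tag{4}$$

A logarithmic derivative is produced by differentiating a numerator in (3) and then equating it to the denominator. We keep $|\mathrm{Im}\,z|$ of order $1/g$ until the end. Since $\Delta$ is even, it suffices to take $\theta_a=\alpha+iw_a$ with real $w_a$ and a common $0\le\alpha\le\pi/2$.

Each factor in (3) is a Gaussian integral over retarded and advanced fields that are rotated into each other at one contact. The disorder average gives [3,7–10]

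$$Z=\int DQ\,e^{-S},\qquad S=\frac g8\int d\mu\,\mathrm{Str}(\nabla Q)^2,\qquad Q|_{u=0}=\tau_1,\quad Q|_{u=1}=\tau_1e^{2i\Theta}. \tag{5}$$

Here $Q$ is Efetov's supermatrix [14] and $\Theta=\mathrm{diag}(\theta_a)\tau_3$. The Pauli matrices act in retarded-advanced space, in a basis where the usual $\Lambda$ is $\tau_1$. We write $\mathrm{Str}=\mathrm{str}\,\mathrm{tr}_\tau$, normalized by $\mathrm{str}\,\theta^2=\sum p_a\theta_a^2$.

The boundary values are complex, so we must first determine which saddle points dominate. We do this by exhibiting contours on which they are the absolute minima of $\mathrm{Re}\,S$.

In the compact sector take $Q=e^{uw\tau_3}\tilde Qe^{-uw\tau_3}$, with Hermitian $\tilde Q$ running from $\tau_1$ to $\tau_1e^{2i\alpha\tau_3}$. Then

$$\mathrm{Re}\,\mathrm{tr}(\nabla Q)^2=\mathrm{tr}(\nabla\tilde Q)^2-|\nabla u|^2\,\|[w\tau_3,\tilde Q]\|^2\ge\mathrm{tr}(\nabla\tilde Q)^2-8|\nabla u|^2\,\mathrm{tr}\,w^2, \tag{6}$$

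where the norm is Hilbert-Schmidt. Along each current line, $\int du\,\mathrm{tr}(d\tilde Q/du)^2$ is at least the squared distance between the end points. Hence $\mathrm{Re}\,S\ge g\,\mathrm{Re}\sum p_a\theta_a^2$ in this sector. Equality requires $\tilde Q$ to be a shortest geodesic, parametrized by $u$, that anticommutes with $w\tau_3$.

In the non-compact sector, rotate both boundary values by the angle $-\alpha$ and take

$$Q=H\big[\cos\phi\,(\tau_1\cosh t+i\tau_3\sinh t)+\tau_2\sin\phi\big]H^{-1},\qquad\phi=\alpha(2u-1). \tag{7}$$

Here $t$ is Hermitian and $H=\mathrm{diag}(h,(h^\dagger)^{-1})$. On the two contacts $t=0$ and $h=1,e^w$. At $\alpha=0$ this parametrizes the original real manifold, up to a unitary gauge freedom.

Write $h^{-1}\nabla h=f+c$, with $f$ Hermitian and $c$ anti-Hermitian, and let $\tilde\nabla=\nabla+[c,\cdot\,]$. With $C=\cos\phi\cosh t$ and $N=\cos\phi\sinh t$,

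$$H^{-1}(\nabla Q)H=i[f,N]+(\tilde\nabla C-2if\sin\phi)\tau_1+(\nabla\sin\phi+i\{f,C\})\tau_2+i\tilde\nabla N\,\tau_3.$$

Squaring this in the eigenbasis of $t$, we find

$$-\tfrac18\mathrm{Re}\,\mathrm{tr}(\nabla Q)^2=\mathrm{tr}\big(f^2-\alpha^2|\nabla u|^2\big)+\cos^2\!\phi\,\Big[\tfrac14\mathrm{tr}(e^{-t}\tilde\nabla e^{t})^2+\sum_{ab}|f_{ab}|^2\sinh^2\frac{t_a+t_b}2\Big]. \tag{8}$$

The square bracket is non-negative. The form $\mathrm{tr}f^2$ is the invariant metric on the positive matrices $hh^\dagger$, so the current-line argument gives $\int d\mu\,\mathrm{tr}f^2\ge\mathrm{tr}\,w^2$. Again $\mathrm{Re}\,S\ge g\,\mathrm{Re}\sum p_a\theta_a^2$. Equality requires, up to gauge, $h=e^{uw}$ and a constant $t$ that anticommutes with $w$. This constant must vanish unless $\alpha=\pi/2$.

Both contours are reached continuously from the real ones. They also respect the real or quaternion structure present at $\beta=1,4$.

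Thus the dominant configurations are geodesics that depend on $\mathbf r$ only through $u$, and they are the same for every shape. For $\alpha<\pi/2$ there is only one, $Q=\tau_1e^{2iu\Theta}$. At $\alpha=\pi/2$ each fermionic angle $iz_a+s_a\pi/2$ may be taken with either sign $s_a$. If several $|w_a|$ coincide, or one vanishes, the geodesics form continuous manifolds. We label the connected components by $\gamma$.

For the fluctuations put

$$Q=e^{-iu\Theta}\,\tau_1\frac{1+i\xi}{1-i\xi}\,e^{iu\Theta},\qquad\{\xi,\tau_1\}=0.$$

The Jacobian is unity. Dropping the total derivative $\partial\,\mathrm{Str}\,\Theta(\xi-\xi^3)$, we obtain

$$S=g\sum_a p_a\theta_a^2+g\int d\mu\,\mathrm{Str}\Big\{\big(\tfrac12-\xi^2\big)\big((\nabla\xi)^2+|\nabla u|^2[\Theta,\xi]^2\big)+2\Theta\,\xi(\partial\xi)\xi+O(\xi^5)\Big\}. \tag{9}$$

The quadratic form has eigenvalues $\kappa_m^2-x^2$, where $x$ runs over the roots of the target space. Counting anticommuting components negatively, $x=\theta_a\pm\theta_b$ with $a<b$ has multiplicity $4p_ap_b/\beta$, and $x=2\theta_a$ has multiplicity $4p_a^2/\beta-1$. Since $|\mathrm{Re}\,x|\le\pi$, no transverse mode ever becomes soft.

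We can therefore integrate out the transverse modes while keeping the dependence on $u$ exact. Write $Q$ as an arbitrary path $Q_\parallel(u)$ dressed by a purely transverse $\xi$. At $\xi=0$ the action is $(g/8)\int_0^1du\,\mathrm{Str}(dQ_\parallel/du)^2$, which is that of a wire. The term linear in $\xi$ vanishes for every path, by integration by parts and orthogonality to functions of $u$.

The integral over $\xi$ is then a Gaussian determinant up to $O(1/g)$. It contains no large parameter, so it may be evaluated on the dominant geodesics. There it depends only on the eigenvalues of the generator, and is constant on each component. Consequently

$$Z=\sum_\gamma Z^{\rm wire}_\gamma\,e^{\mathcal L_\gamma[D_\perp]}\,\big(1+O(1/g)\big), \tag{10}$$

$$\mathcal L[D]=-\frac1\beta\sum_{ab}p_ap_b\ln\big[D(\theta_a-\theta_b)D(\theta_a+\theta_b)\big]-\Big(\frac1\beta-\frac12\Big)\sum_ap_a\ln D(2\theta_a). \tag{11}$$

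The angles in $\mathcal L_\gamma$ are those of the component $\gamma$, and $Z_\gamma^{\rm wire}$ includes the full integral over its soft modes. The transverse determinant is

$$\ln D_\perp(x)=\sum_\perp\Big[\ln\Big(1-\frac{x^2}{\kappa_m^2}\Big)+\frac{x^2}{\kappa_m^2}\Big]=-2\int_0^\infty\frac{dk}k\,\Xi(k)\Big(\cosh kx-1-\frac{k^2x^2}2\Big), \tag{12}$$

with $\Xi(k)=\sum_\perp e^{-k\kappa_m}$. The added term $x^2/\kappa_m^2$ cancels in the double sum of (11), because $\sum p_a=0$. In the single sum it shifts $g$, so that the reference wire has the same mean conductance as the sample.

Equation (10) has a simple meaning. Let $\chi(\lambda)$ be the odd, real Gaussian field with

$$\langle\chi(\lambda)\rangle=\frac1\pi\Big(\frac1\beta-\frac12\Big)\mathrm{Im}\ln D_\perp(\pi+2i\lambda),$$

$$\langle\!\langle\chi(\lambda)\chi(\lambda')\rangle\!\rangle=\frac8{\pi^2\beta}\int_0^\infty\frac{dk}k\,\Xi(k)\sinh^2\frac{\pi k}2\,\sin k\lambda\,\sin k\lambda', \tag{13}$$

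where double brackets denote cumulants. The covariance is manifestly positive. The field is analytic near the real axis because $\kappa_m>\pi$. Taking $\chi$ independent of the wire, we arrive at our main result:

$$\boxed{\;\lambda_n=\lambda_n^{\rm wire}-\chi(\lambda_n^{\rm wire})/g\;} \tag{14}$$

Its precise meaning is that both sides have the same generating functions (3), saddle by saddle, up to factors $1+O(1/g)$. This holds for any number of sources and any separations between them.

To derive (14), fix $\chi$ and let $z^*\simeq z+\chi(z)/g$ be the point displaced to $z$. The ratio

$$\frac{\sinh(\lambda-\chi(\lambda)/g-z)}{\sinh(\lambda-z^*)}\simeq1-\frac{\chi(\lambda)-\chi(z)}g\coth(\lambda-z)$$

is smooth in $\lambda$, also at $\lambda=z$. Its product over $\pm\lambda_n^{\rm wire}$ may thus be evaluated with the mean density. The error is $1/g$ times the $O(1)$ fluctuation of a smooth linear statistic.

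The shift $z\to z^*$ is common to nearby sources. To leading order it changes only the exponent $-g\theta^2$ in $Z_\gamma^{\rm wire}$, by $(2z-i\pi s)\chi(z)$. With a symmetric cutoff, $\int d\lambda\coth(\lambda-z-is0)=-2z+i\pi s$, so the terms with $\chi(z)$ cancel. Each $Z^{\rm wire}_\gamma$ is therefore multiplied by $\exp\sum p_aJ(\theta_a)$, where

$$J(\theta)=-\int_0^\infty d\lambda\,\chi(\lambda)\frac{d}{d\lambda}\ln\Big(1-\frac{\sin^2\theta}{\cosh^2\lambda}\Big).$$

For $\chi=\sin k\lambda$ this equals $-\pi(\cosh k\theta-1)/\sinh(\pi k/2)$. Equations (12) and (13) then give

$$\langle J(\theta)\rangle=-\Big(\frac1\beta-\frac12\Big)\ln D_\perp(2\theta),\qquad\frac12\mathrm{Var}\sum_ap_aJ(\theta_a)=\frac4\beta\int_0^\infty\frac{dk}k\,\Xi(k)\Big(\sum_ap_a\cosh k\theta_a\Big)^2.$$

By (12), these are exactly the two terms of $\mathcal L[D_\perp]$. The average over $\chi$ thus reproduces (10), which establishes (14).

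We turn to the consequences, beginning with the scale of the mean spacing. Let all $z_a=\lambda+\zeta_a/g$ with $\lambda>0$. At $\zeta=0$ the dominant geodesics are obtained by replacing $\theta$ with $i\lambda+\pi q/2$, where $q^2=1$. The first variation with respect to the end point gives

$$S=i\pi g\lambda\,\mathrm{str}\,q-2\lambda\,\mathrm{str}\,\zeta+i\pi\,\mathrm{str}(q\zeta)+O(1/g).$$

By the multiplicities above, the component $\mathrm{str}\,q=2j$ has superdimension $-4j^2/\beta$. Each zero mode supplies a factor $g^{1/2}$, so its weight is $g^{-2j^2/\beta}$ and only $j=0$ survives. On this component $\mathcal L[D_\perp]=0$, and the normalization is fixed by $Z=1$ at equal numerators and denominators. Hence

$$Z\to e^{2\lambda\,\mathrm{str}\,\zeta}\int dq\,e^{-i\pi\,\mathrm{str}(q\zeta)}. \tag{15}$$

The prefactor drops out of (4). The integral is the zero-dimensional sigma model that generates the bulk correlations of the Gaussian ensemble with the same $\beta$ [14]. All local correlation functions therefore tend to Dyson's, for any shape.

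At the edge $\lambda\sim1/g$ the displacement is negligible, since $\chi(0)=0$. The edge statistics are those of the wire, given for $\beta=2$ by the Bessel kernel [6].

For a smooth statistic $\sum F(\lambda_n)$, Eq. (14) adds the independent term $-\int F'\chi\,d\lambda$. Among all shapes, the wire thus has the smallest variance of every such statistic. For example,

$$\mathrm{Var}\,G=\frac2{15\beta}+\frac{12}\beta\sum_\perp\kappa_m^{-4}. \tag{16}$$

For $\beta=2$ all correlators can be written out. Including the modes $\sin n\pi u$ turns $D_\perp$ into $D(x)=D_\perp(x)\sin x/x$. Isolated saddles then give

$$Z\simeq\sum_{\{s_a\}}\exp\Big(-g\sum_ap_a\theta_a^2+\mathcal L[D]\Big), \tag{17}$$

where the sum runs over the fermionic signs.

Away from the edge, (17) remains valid when sources approach within a spacing. By (10) it is enough to show this for the wire. Its distribution is a Vandermonde determinant in $\sinh^2\lambda_n$ times a determinant of one-particle functions [5]. For any such ensemble, the average of $n$ ratios with numerators $\theta_i'$ and denominators $\theta_j$ obeys [15]

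$$Z_n=\frac{\det\big[Z_1(\theta_i',\theta_j)/(\sin^2\theta_j-\sin^2\theta_i')\big]}{\det\big[1/(\sin^2\theta_j-\sin^2\theta_i')\big]}. \tag{18}$$

For the wire, $D(\theta-\theta')D(\theta+\theta')=(\sin^2\theta-\sin^2\theta')/(\theta^2-\theta'^2)$. Cauchy's determinant formula then shows that the sum (17) obeys (18) identically. For a single ratio only anticommuting modes can become soft, and these cause no divergence. So (17) holds for $n=1$, and hence for all $n$.

Define

$$E(x)=\frac{|D(\pi+ix)|}{|D'(\pi)|\,D(ix)}=\frac{\pi|x|}{\sqrt{\pi^2+x^2}}\prod_\perp\frac{\kappa_m^2\,|\kappa_m^2-(\pi+ix)^2|}{(\kappa_m^2-\pi^2)(\kappa_m^2+x^2)},\qquad\Gamma=\ln\frac{E(\lambda+\lambda')}{E(\lambda-\lambda')}. \tag{19}$$

The factor $e^{\mathcal L}$ is the Wick average of $\exp\sum p_a\Phi(\theta_a)$, with the contraction $-\ln[D(\theta-\theta')D(\theta+\theta')]$. The field $\nu(\lambda)=(i/2\pi)[\Phi(i\lambda+\pi/2)-\Phi(i\lambda-\pi/2)]$ then has the contraction $\Gamma/2\pi^2$.

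Now apply (4) to one ratio. The saddles with equal signs in numerator and denominator give $g+d\nu/d\lambda$. For opposite signs, the self-contraction $D(\theta-\theta')D(\theta+\theta')/\sqrt{D(2\theta)D(2\theta')}$ vanishes at coincident $z$, since $D(\pi)=0$. The derivative must act on this zero, and it gives $-e^{2\pi is(g\lambda+\nu)}/[2\pi E(2\lambda)]$. For distinct points away from the edge we obtain

$$\Big\langle\prod_j\rho(\lambda_j)\Big\rangle\simeq\Big\langle\prod_j\Big[g+\frac{d\nu}{d\lambda_j}-\frac{:\!\cos2\pi\big(g\lambda_j+\nu(\lambda_j)\big)\!:}{\pi E(2\lambda_j)}\Big]\Big\rangle_\nu, \tag{20}$$

where the colons exclude self-contractions. This has the form of Haldane's harmonic fluid [16], with the amplitude determined. In particular, $\langle\rho\rangle\simeq g-\cos(2\pi g\lambda)/[\pi E(2\lambda)]$ and

$$\begin{aligned}2\pi^2\langle\!\langle\rho(\lambda)\rho(\lambda')\rangle\!\rangle\simeq{}&\partial_\lambda\partial_{\lambda'}\Gamma+\frac{2\sin2\pi g\lambda'}{E(2\lambda')}\,\partial_\lambda\Gamma+\frac{2\sin2\pi g\lambda}{E(2\lambda)}\,\partial_{\lambda'}\Gamma\\&+\frac{(e^{2\Gamma}-1)\cos2\pi g(\lambda-\lambda')+(e^{-2\Gamma}-1)\cos2\pi g(\lambda+\lambda')}{E(2\lambda)E(2\lambda')}.\end{aligned} \tag{21}$$

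For a slab, the first term is Nazarov's correlator. The others are invisible in perturbation theory, although they are of the same order in $g$. At $\lambda-\lambda'\sim1/g$ they cancel its divergence and leave $-\sin^2[\pi g(\lambda-\lambda')]/[\pi(\lambda-\lambda')]^2$. For the wire, our mean density agrees with the metallic limit of Ref. [9].

The oscillations distinguish sharply between dimensions. Relative to the wire, their amplitude in $\langle\rho\rangle$ carries the factor $\exp[-2\pi^2\mathrm{Var}\,\chi(\lambda)]$. For a slab of length $L_x$, the small-$k$ form of $\Xi$ is $L_y/(2\pi L_xk^2)$ in 2D and $L_yL_z/(\pi^2L_x^2k^3)$ in 3D. By (13), at large $\lambda$ the amplitude tends to a constant in 1D, decays as $\lambda^{-\pi L_y/2L_x}$ in 2D, and decays exponentially with rate $\pi L_yL_z/L_x^2$ in 3D.

It remains to decide whether a pair interaction can describe the conductor beyond leading order. Consider a gas of density $g$ on the half-line, with arbitrary one-body potential and a pair potential that is logarithmic at short distance. Its free-energy functional is quadratic in $\rho$, apart from the entropy term $(1-\beta/2)\int\rho\ln\rho$ and smaller corrections [17]. The cubic vertex is $O(g^{-2})$. Third cumulants of smooth statistics therefore have no term of order $1/g$.

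We calculate this term for $X(\theta)=\ln\Delta(\theta)$ at $\beta=2$. Label the eigenvalues of $\Theta$ by $A=(a,\pm)$, with $\theta_A=\pm\theta_a$, $p_A=p_a$ and $\theta_{AB}=\theta_A-\theta_B$. Let

$$\mathcal G_x(\mathbf r,\mathbf r')=\sum_m\frac{\psi_m(\mathbf r)\psi_m(\mathbf r')}{\kappa_m^2-x^2},\qquad P_x(\mathbf r)=\mathcal G_x(\mathbf r,\mathbf r).$$

The propagator of $\xi_{AB}$ is $\mathcal G_{\theta_{AB}}/2g$ times the direct index contraction minus its conjugate by $\tau_1$. The third cumulant is the part of $\ln Z$ cubic in the $p_a$. Every closed index loop gives one factor $p$, so we need the planar two-loop diagrams of (9). With $x=\theta_{AB}$ and $x'=\theta_{AC}$, there are three.

The first is the quartic vertex. Contracting the two fields of $\xi^2$ with each other gives $\frac12P_x\,\sigma^{-1}\nabla\cdot\sigma\nabla P_{x'}$, by the equation for $\mathcal G$. The accompanying contact term does not depend on $x'$ and drops out because $\sum p_a=0$. The other planar contraction gives $\frac14\nabla P_x\cdot\nabla P_{x'}-xx'|\nabla u|^2P_xP_{x'}$.

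The second has two cubic vertices joined by three lines. Each vertex is proportional to $\theta_A\partial_{BC}+\theta_B\partial_{CA}+\theta_C\partial_{AB}$, where $\partial_{BC}$ acts on the line $BC$. The three derivatives sum to zero under the integral. The product of the vertices thus reduces to the cyclic sum of $\theta_{AB}\theta_{AC}\partial_{BC}\partial'_{BC}$.

The third has two cubic vertices joined by one line. Contracting within a vertex leaves a source $\theta_{AB}\,\partial P_{\theta_{AB}}$ for $\xi_{AA}$.

In the last two diagrams, conjugating one vertex by $\tau_1$ doubles the result. The total is $(4g)^{-1}\sum p_Ap_Bp_CW(\theta_{AB},\theta_{AC})$, where

$$\begin{aligned}W(x,x')={}&2xx'\iint d\mu\,d\mu'\,\big[\mathcal G_x\mathcal G_{x'}\,\partial\partial'\mathcal G_{x-x'}+P_x(\mathbf r)P_{x'}(\mathbf r')\,\partial\partial'\mathcal G_0\big]\\&-\int d\mu\,\big[\tfrac14\nabla P_x\cdot\nabla P_{x'}+xx'|\nabla u|^2P_xP_{x'}\big].\end{aligned} \tag{22}$$

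We place the compensating sources at $\theta=0$ and write $\delta F(\theta)=F(\theta)+F(-\theta)-2F(0)$. Then, to order $1/g$,

$$\langle\!\langle X(\theta_1)X(\theta_2)X(\theta_3)\rangle\!\rangle=\frac{\delta_1\delta_2\delta_3}{2g}\big[W(\theta_{12},\theta_{13})+W(\theta_{21},\theta_{23})+W(\theta_{31},\theta_{32})\big]. \tag{23}$$

This expression is ultraviolet finite. The divergent part of each subdiagram is at most linear in the angle of its inner index loop, and is removed by $\delta$. What survives is at least of sixth order in the angles, and converges for $d<4$.

As a check, the coefficient of $\theta_1^2\theta_2^2\theta_3^2$ in (23) is $-\langle\!\langle G^3\rangle\!\rangle$. For the wire, $\mathcal G_x=\sin(xu_<)\sin[x(1-u_>)]/(x\sin x)$. The four terms of (22) contribute $(4+3-2-5)/3150=0$ to this coefficient of $W$, which is the known cancellation [18]. Nonzero values of $\langle\!\langle G^3\rangle\!\rangle$ in two and three dimensions were reported in Ref. [12].

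The full function (23) lets us show that the cancellation fails in every slab. It is meromorphic in the angles, so one nonzero residue suffices. Take $\theta_1$ generic and let $\theta_{12},\theta_{13}\to\kappa$, where $\kappa$ belongs to a non-degenerate mode $\psi$. Only the first $W$, and its image under reversal of all three angles, contribute to the double residue. In the other two the product of poles is multiplied by $\theta_{23}\to0$. Hence (23) behaves as $R/[g(\kappa^2-\theta_{12}^2)(\kappa^2-\theta_{13}^2)]$, with

$$R=4\kappa^2\iint d\mu\,d\mu'\,(\partial\psi^2)\,\mathcal G_0\,(\partial'\psi^2)-\int d\mu\,\big[\tfrac14(\nabla\psi^2)^2+\kappa^2|\nabla u|^2\psi^4\big].$$

For $L_y\ge L_z$ the lowest transverse mode is $\psi=2\sin\pi u\,\cos(\pi y/L_y)$, with $\kappa^2=\pi^2(1+L_x^2/L_y^2)$. Here $\partial\psi^2$ is a sum of two eigenmodes, and the integrals are elementary:

$$R=4\kappa^2\Big(\frac12+\frac{\pi^2}{4\kappa^2}\Big)-\frac34\kappa^2-\frac94\kappa^2=-\frac{\pi^2L_x^2}{L_y^2}\ne0. \tag{24}$$

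If $\kappa$ is degenerate, the residue of (22) is summed over ordered pairs of modes. Pairs containing a mode $\sin n\pi u$ give zero. For $L_y=L_z$, each mixed transverse pair gives $-(\kappa^2-\pi^2)^2/[2(\kappa^2+\pi^2)]$, which has the same sign as (24). The three-eigenvalue correlation of order $1/g$ is therefore present for every aspect ratio, and the pair interaction proposed in Ref. [4] must be supplemented by a three-body term.

To summarize, the transmission spectrum of a diffusive metal of any shape is, to leading order, that of a wire subjected to a Gaussian displacement fixed by the modes (2). This gives Dyson statistics at the mean spacing and connects it to the shape-dependent correlations at large separation. Beyond leading order, an RMT of films and bulk samples needs many-body interactions, the first of which must reproduce Eq. (23).

---

[1] B. L. Altshuler, JETP Lett. **41**, 648 (1985); P. A. Lee and A. D. Stone, Phys. Rev. Lett. **55**, 1622 (1985).

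[2] Y. Imry, Europhys. Lett. **1**, 249 (1986).

[3] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[4] Yu. V. Nazarov, *Fluctuations of Transmission Distribution in Disordered Conductors*, cond-mat/9508084.

[5] C. W. J. Beenakker and B. Rejaei, Phys. Rev. B **49**, 7499 (1994); K. Frahm, Phys. Rev. Lett. **74**, 4706 (1995).

[6] D. Wang and T. Wolfs, arXiv:2610.27532.

[7] B. Rejaei, Phys. Rev. B **53**, R13235 (1996); P. W. Brouwer and K. Frahm, Phys. Rev. B **53**, 1490 (1996).

[8] A. Lamacraft, B. D. Simons, and M. R. Zirnbauer, Phys. Rev. B **70**, 075412 (2004).

[9] A. Altland, A. Kamenev, and C. Tian, cond-mat/0505328.

[10] E. Khalaf, M. A. Skvortsov, and P. M. Ostrovsky, Phys. Rev. B **93**, 125405 (2016).

[11] Yu. V. Nazarov, Phys. Rev. B **52**, 4720 (1995); G. Campagnano and Yu. V. Nazarov, cond-mat/0605446.

[12] M. C. W. van Rossum, I. V. Lerner, B. L. Altshuler, and Th. M. Nieuwenhuizen, Phys. Rev. B **55**, 4710 (1997).

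[13] V. E. Kravtsov and A. D. Mirlin, JETP Lett. **60**, 656 (1994); A. V. Andreev and B. L. Altshuler, Phys. Rev. Lett. **75**, 902 (1995).

[14] K. B. Efetov, *Supersymmetry in Disorder and Chaos* (Cambridge University Press, 1997); M. R. Zirnbauer, J. Math. Phys. **37**, 4986 (1996).

[15] G. Akemann, E. Strahov, and T. R. Würfel, arXiv:2003.08128; A. Borodin, G. Olshanski, and E. Strahov, math-ph/0505021.

[16] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[17] F. J. Dyson, J. Math. Phys. **13**, 90 (1972); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[18] A. M. S. Macêdo, Phys. Rev. B **49**, 1858 (1994).
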